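\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\crse}[1]{\bm{#1}}
\newcommand{\csub}{\preccurlyeq}
\newcommand{\sh}{^{\sharp}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cker}{\mathbf{ker}}
\DeclareMathOperator{\cim}{\mathbf{Im}}

\title{The Coarse Isomorphism Theorems via Families of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

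\begin{abstract}
We give a short, self-contained proof of the three Coarse Isomorphism Theorems of Leitner and Vigolo, and of their criterion for a coarse coset space to be a coarse group. The families of points of a coarse group, indexed over one large set and taken up to closeness, form an ordinary group. Passing to this group turns coarse subgroups, kernels and coset spaces into ordinary ones, and each theorem into its classical namesake.

The same method shows that every coarse group is isomorphic to a coarse subgroup of a coarsified free group. This strengthens their embedding theorem and answers one of their questions.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

\noindent\textbf{Coarse groups.}
Roe's coarse structures \cite{Roe} make it meaningful to say that an identity holds ``up to uniformly bounded error''. Asking this of the group laws leads to the \emph{coarse groups} of Leitner and Vigolo \cite{LV}. Groups with bi-invariant metrics are the first examples. Others arise as kernels: the points of $\ZZ^2$ within distance $1$ of a line of irrational slope are closed under addition only up to bounded error. As in \cite{LV}, groups in the usual sense are called \emph{set-groups}.

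The basic structural result of the theory is that the Isomorphism Theorems survive in this setting \cite[Section 7.2]{LV}. Coarse kernels have since been used to compare stable commutator lengths by Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{KKMMM1,KKMMM2}.

\medskip
\noindent\textbf{Purpose and motivation.}
The only proof of these theorems that we know is the original one. Since the multiplication is not associative, it has to follow the error created by each change of brackets. It chooses adapted representatives for the operations, puts long compositions of relations into a normal form in order to describe coset spaces, shows that proper homomorphisms are coarse embeddings, and builds the map of the Second Theorem by hand \cite[Sections 4.4, 4.5, 5.2, 6.7--6.9, 7.2]{LV}.

All of these steps can be avoided. A uniform statement about all the points of a space is a statement about a single family which lists them, and families up to closeness obey the group laws exactly. We can therefore compute in a set-group from beginning to end.

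\subsection{On this Manuscript}

Sections~\ref{sec:families} and~\ref{sec:groups} recall the definitions and translate them into the language of families. Section~\ref{sec:cosets} identifies the coset spaces, and Section~\ref{sec:kernels} proves the Isomorphism Theorems. Section~\ref{sec:embedding} is a further application, which is not needed for them. No result of \cite{LV} is used: we rely only on elementary facts about set-groups and on the axiom of choice.

The point of view has several precedents. Studying a group object through the morphisms into it is classical \cite[Section III.6]{Mac}. Leitner and Vigolo themselves observe that families in a coarse group form a set-group, and that families detect equality of coarse maps, coarse embeddings and coarse surjections \cite[Sections 2.5, 4.1, 4.2]{LV}. They do not use this for the Isomorphism Theorems. Imamura \cite{Ima} characterizes coarse notions in a similar way, with nonstandard points in place of families. For the categorical side of coarse equivalences and subspaces, see Dikranjan--Zava \cite{DZ} and Miyaji--Nagaya--Ogawa--Okuda \cite{MNOO}. Our contribution is to carry the translation through to subgroups, kernels and quotients, where it replaces the technical part of the proof.

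\subsection{List of Findings}

\noindent\textbf{Isomorphism Theorems.}
Let $G\sh$ be the set-group of closeness classes of families in a coarse group $\crse G$. A coarse subgroup $\crse H$ gives a subgroup $H\sh\leq G\sh$, and the key point (Proposition~\ref{prop:cosets}) is the equality
\[
 (G/H)\sh=G\sh/H\sh .
\]
From it we read off the following results of \cite{LV}, with no extra hypothesis on the coarse structures or on the operations.

\begin{thm*}[Theorems~\ref{thm:normal}, \ref{thm:first}, \ref{thm:second} and~\ref{thm:third}]
Let $\crse H,\crse K,\crse N$ be coarse subgroups of $\crse G$.
\begin{enumerate}[(i)]
\item The operations of $\crse G$ make $\crse{G/H}$ a coarse group exactly when $\crse H$ is coarsely normal.
\item A coarse homomorphism $\crse f$ of $\crse G$ that is trivial on $\crse K$ is proper on $\crse{G/K}$ if and only if $\crse K=\cker(\crse f)$, if and only if $\crse K$ is coarsely normal and $\crse f$ induces $\crse{G/K}\cong\cim(\crse f)$.
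\item If $\crse H$ normalizes $\crse N$, then $\crse{H\ast N}$ is a coarse subgroup, and $\crse{(H\ast N)/N}\cong\crse{H/(H\cap N)}$ whenever the coarse intersection exists.
\item If $\crse N$ is coarsely normal, the coarse (normal) subgroups of $\crse{G/N}$ correspond to those of $\crse G$ containing $\crse N$. For normal $\crse K\geq\crse N$ we have $\crse{(G/N)/(K/N)}\cong\crse{G/K}$.
\end{enumerate}
\end{thm*}

\noindent\textbf{Embeddings in set-groups.}
In \cite[Section 13.5]{LV} every coarse group is embedded in a set-group with a \emph{fragmentary} coarse structure, and it is asked whether a genuine coarse structure would do. It does.

\begin{thm*}[Theorem~\ref{thm:embedding}]
Every coarse group is isomorphic to a coarse subgroup of a coarsified free group.
\end{thm*}

\section{Coarse Spaces via Families}\label{sec:families}

A \emph{coarse space} $\crse X=(X,\CE)$ is a set with a collection $\CE$ of subsets of $X\times X$, the \emph{entourages}. It must contain the diagonal and be closed under subsets, finite unions, transposition and composition of relations. Subsets of $X$ carry the restricted structure. A relation on a product is an entourage if its projections to the factors are. A set $A$ is \emph{bounded} if $A\times A\in\CE$.

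Two functions $x,y$ from a set to $X$ are \emph{close}, written $x\approx y$, if the image of $(x,y)$ is an entourage. A function $f\colon X\to Y$ is \emph{controlled} if $f\times f$ takes entourages to entourages, and \emph{proper} if bounded sets have bounded preimages. A \emph{coarse map} $\crse f$ is a closeness class of controlled functions, and a \emph{coarse equivalence} is an invertible coarse map.

We write $A\csub B$ if there is an $E\in\CE$ such that every $a\in A$ is $E$-related to some $b\in B$. A \emph{coarse subspace} is a class of subsets under mutual $\csub$, and coarse subspaces are ordered by $\csub$. Bold letters denote classes and plain letters their representatives. Spaces and subspaces are taken to be non-empty.

\begin{convention}
In each argument we fix an infinite set $I$ at least as large as all the spaces involved. A \emph{family} in $X$ is a function $x=(x_i)\colon I\to X$. Every non-empty subset of $X$, or of a finite power of $X$, is then the image of a family. We say that such a family \emph{lists} it.
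\end{convention}

\begin{de}
Let $X\sh$ be the set of closeness classes $[x]$ of families in $X$. For $A\subseteq X$, let $A\sh\subseteq X\sh$ consist of the classes of families with values in $A$.
\end{de}

The notation is consistent with viewing $A$ as a coarse space. By the definition of products, $(X\times Y)\sh=X\sh\times Y\sh$.

\begin{lem}\label{lem:spaces}
Let $\crse X,\crse Y$ be coarse spaces and let $A,B\subseteq X$ be non-empty.
\begin{enumerate}[(1)]
\item A relation listed by $(x,y)$ is an entourage if and only if $[x]=[y]$. Hence closeness of families determines the coarse structure, and $A$ is bounded if and only if $A\sh$ is a point.
\item $[x]\in B\sh$ if and only if $x(I)\csub B$. Hence $A\csub B$ if and only if $A\sh\subseteq B\sh$.
\item A function $f\colon X\to Y$ is controlled if and only if $f\sh[x]:=[f\circ x]$ is well defined, and then $f(A)\sh=f\sh(A\sh)$. Controlled functions $f,g$ are close if and only if $f\sh=g\sh$.
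\item A controlled $f$ is a coarse equivalence if and only if $f\sh$ is bijective.
\end{enumerate}
\end{lem}
\begin{proof}
(1): This is the definition of closeness. For boundedness, list $A\times A$.

(2): Both conditions say that we can choose $b_i\in B$ so that $x\approx b$. The second statement follows by applying this to the families in $A$, one of which lists $A$.

(3): If $(x,y)$ lists $D$, then $(f\circ x,f\circ y)$ lists $(f\times f)(D)$, so the first claim follows from (1). The formula holds because each family in $f(A)$ lifts to $A$. If $f\approx g$ then $f\circ x\approx g\circ x$ for all $x$, and for the converse we let $x$ list $X$.

(4): One implication follows from (3). Assume that $f\sh$ is bijective. Let $y$ list $Y$, choose $s\colon Y\to I$ with $y\circ s=\id_Y$, and choose a family $x$ with $f\circ x\approx y$. Then $g:=x\circ s$ satisfies $f\circ g\approx\id_Y$, so $[g\circ z]=(f\sh)^{-1}[z]$ for every family $z$ in $Y$. By (3), $g$ is controlled and $g\circ f\approx\id_X$.
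\end{proof}

\section{Coarse Groups, Homomorphisms and Subgroups}\label{sec:groups}

\begin{de}
A \emph{coarse group} is a coarse space $\crse G=(G,\CE)$ with a point $e$, a controlled multiplication $\ast$ and a controlled inversion $g\mapsto g^{-1}$ such that
\[
 (g\ast h)\ast k\approx g\ast(h\ast k),\qquad
 e\ast g\approx g\approx g\ast e,\qquad
 g\ast g^{-1}\approx e\approx g^{-1}\ast g
\]
as functions of $g,h,k$. A \emph{coarse homomorphism} is a coarse map with $f(g\ast h)\approx f(g)\ast f(h)$ as functions of $g,h$. It is an \emph{isomorphism} if it has an inverse coarse homomorphism.

A coarse subspace $\crse H$ is a \emph{coarse subgroup} ($\crse H\leq\crse G$) if $H\ast H\csub H$ and $H^{-1}\csub H$. It \emph{normalizes} $\crse N\leq\crse G$ if $\{(h\ast n)\ast h^{-1}\mid h\in H,\ n\in N\}\csub N$. We call $\crse N$ \emph{coarsely normal} ($\crse N\trianglelefteq\crse G$) if $\crse G$ normalizes it.
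\end{de}

\begin{lem}\label{lem:groups}
A coarse space $\crse G$ with operations as above, not assumed to be controlled or to satisfy any law, is a coarse group if and only if the pointwise operations on families descend to $G\sh$ and make it a set-group. Moreover, for coarse groups the following hold.
\begin{enumerate}[(1)]
\item A coarse map $\crse f$ is a coarse homomorphism (resp.\ an isomorphism) if and only if $f\sh$ is a homomorphism (resp.\ an isomorphism).
\item $(A\ast B)\sh=A\sh B\sh$. A subset $H$ represents a coarse subgroup if and only if $H\sh$ is a subgroup of $G\sh$, and $\crse H$ normalizes $\crse N$ if and only if $H\sh$ normalizes $N\sh$.
\item If $\crse H\leq\crse G$, then $H$ has coarse group operations, unique up to closeness, that induce on $H\sh$ the operations of $G\sh$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:spaces}(3), an operation is controlled exactly when it descends to classes of families, and an identity between controlled functions holds up to closeness exactly when it holds on these classes. This proves the first statement and, together with Lemma~\ref{lem:spaces}(4), also (1).

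(2): Apply the formula $f(A)\sh=f\sh(A\sh)$ to multiplication, inversion and conjugation, and then use Lemma~\ref{lem:spaces}(2).

(3): We have $H\ast H\csub H$ and $H^{-1}\csub H$, and also $\{e\}\csub H$ because $1\in H\sh$. So we may choose operations on $H$ close to the restrictions of those of $G$. They induce the operations of the subgroup $H\sh$, hence they make $H$ a coarse group. Uniqueness follows from Lemma~\ref{lem:spaces}(3).
\end{proof}

\begin{rmk}\label{rmk:reps}
If $K\csub H$, then $H\cup K$ represents the same coarse subgroup as $H$. The inclusion $H\hookrightarrow H\cup K$ induces the identity of $H\sh$, so it is an isomorphism. The choice of representative is therefore immaterial, and we may assume that $K\subseteq H$ whenever $\crse K\leq\crse H$. Note also that the \emph{coarse image} $\cim(\crse f)$ of a coarse homomorphism, represented by $f(G)$, is a coarse subgroup, because $f(G)\sh=f\sh(G\sh)$.
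\end{rmk}

\section{Coarse Coset Spaces}\label{sec:cosets}

\begin{de}
Given $\crse H\leq\crse G=(G,\CE)$, the \emph{coarse coset space} $\crse{G/H}$ is the set $G$ with the smallest coarse structure $\CE_H$ containing $\CE$ and the relation
\[
 R_H:=\{(g\ast h,\,g\ast h')\mid g\in G,\ h,h'\in H\}.
\]
\end{de}

The next result is the heart of the proof. It is equivalent to the description of $\CE_H$ in \cite[Section 6.9]{LV}, but now it comes directly from the fact that cosets partition a set-group. Square brackets denote classes in $G\sh$.

\begin{prop}\label{prop:cosets}
Two families $x,y$ in $G$ are close in $\crse{G/H}$ if and only if $[x]H\sh=[y]H\sh$. That is, $(G/H)\sh=G\sh/H\sh$.
\end{prop}
\begin{proof}
Let $\CD$ be the collection of relations $D$ on $G$ with $\{a^{-1}\ast b\mid(a,b)\in D\}\csub H$. It is closed under subsets and finite unions. If $(x,y)$ lists $D$, then Lemma~\ref{lem:spaces}(2) gives
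\[
 D\in\CD\iff[x]^{-1}[y]\in H\sh\iff[x]H\sh=[y]H\sh .
\]
It follows that $\CD$ contains $\CE$ and $R_H$ and is closed under transposition. It is also closed under composition. In fact, if $(x,z)$ lists $D\circ D'$ with $D,D'\in\CD$, we can choose $y_i$ with $(x_i,y_i)\in D$ and $(y_i,z_i)\in D'$, and then $[x]H\sh=[y]H\sh=[z]H\sh$. Thus $\CD$ is a coarse structure containing $\CE_H$, which proves the ``only if'' part.

Conversely, let $[x]H\sh=[y]H\sh$. Choose families $h,h'$ in $H$ with $[h]=1$ and $[h']=[x]^{-1}[y]$. Then $x\approx x\ast h$ and $x\ast h'\approx y$ in $\crse G$, while $(x\ast h,x\ast h')$ takes values in $R_H$. So $x$ and $y$ are $\CE_H$-close.
\end{proof}

In particular, $\CE_H$ does not depend on the representatives. Since $G\sh$ acts on $G\sh/H\sh$, the multiplication defines a coarse action $\crse G\times\crse{G/H}\to\crse{G/H}$. A multiplication on $\crse{G/H}$ is \emph{compatible} with this action if it is $\CE_H$-close to $\ast$.

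\begin{thm}\label{thm:normal}
For $\crse H\leq\crse G$, the space $\crse{G/H}$ has a coarse group structure with compatible multiplication if and only if $\crse H\trianglelefteq\crse G$. In that case the operations of $G$ give such a structure, and $(G/H)\sh$ is the quotient set-group $G\sh/H\sh$.
\end{thm}
\begin{proof}
If $H\sh$ is normal, the operations descend to $G\sh/H\sh$ and make it a set-group, so Lemma~\ref{lem:groups} applies. Conversely, a compatible controlled multiplication induces a well-defined map $(\alpha H\sh,\beta H\sh)\mapsto\alpha\beta H\sh$. Then $\eta\beta H\sh=\beta H\sh$ for all $\eta\in H\sh$ and $\beta\in G\sh$, so $H\sh$ is normal.
\end{proof}

\section{Coarse Kernels}\label{sec:kernels}

\subsection{Kernels and Intersections}

\begin{de}
The \emph{coarse kernel} $\cker(\crse f)$ of a coarse homomorphism $\crse f\colon\crse G\to\crse H$ is the largest coarse subspace $\crse A$ of $\crse G$ with $f(A)\csub\{e\}$. The \emph{coarse intersection} $\crse{H\cap N}$ of $\crse H,\crse N\leq\crse G$ is the largest $\crse A$ with $A\csub H$ and $A\csub N$. Either may fail to exist.
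\end{de}

\begin{lem}\label{lem:kernels}
A subset $K$ represents $\cker(\crse f)$ if and only if $K\sh=\ker(f\sh)$. It represents $\crse{H\cap N}$ if and only if $K\sh=H\sh\cap N\sh$.
\end{lem}
\begin{proof}
Let $S$ be $\ker(f\sh)$ or $H\sh\cap N\sh$, respectively. By Lemma~\ref{lem:spaces}, the definition asks for the largest set of the form $A\sh$ contained in $S$. These sets cover $S$: if $[x]\in S$, then $A=x(I)$ satisfies the defining condition by Lemma~\ref{lem:spaces}(2), and $[x]\in A\sh$. So one of them is the largest exactly when it equals $S$.
\end{proof}

\begin{exmp}
Consider the identity from $\ZZ$ with the minimal coarse structure to $\ZZ$ with its metric one. Here $\ker(f\sh)$ is the group of bounded functions in $\ZZ^I$. It is not of the form $K^I$, and we recover the fact that there is no coarse kernel \cite[Section 7.1]{LV}.
\end{exmp}

\subsection{The Isomorphism Theorems}

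From now on we translate between coarse groups and set-groups by Lemmas~\ref{lem:groups} and~\ref{lem:kernels}, Proposition~\ref{prop:cosets} and Theorem~\ref{thm:normal}.

Let $\crse f\colon\crse G\to\crse H$ be a coarse homomorphism, and let $\crse K\leq\crse G$ satisfy $f(K)\csub\{e\}$. Then $f\sh$ is constant on the cosets of $K\sh$. So the same function $f$ defines a coarse map $\bar{\crse f}\colon\crse{G/K}\to\crse H$, which induces $\alpha K\sh\mapsto f\sh(\alpha)$.

\begin{thm}[First Isomorphism Theorem]\label{thm:first}
For $\crse f$ and $\crse K$ as above, these conditions are equivalent:
\begin{enumerate}[(1)]
\item $\bar{\crse f}$ is proper;
\item $\crse K$ is the coarse kernel of $\crse f$;
\item $\crse K\trianglelefteq\crse G$, and $\bar{\crse f}$ is an isomorphism of coarse groups from $\crse{G/K}$ to $\cim(\crse f)$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: Let $[x]\in\ker(f\sh)$ and $A:=x(I)\cup\{e\}$. Then $f(A)\csub\{e\}$, so $f(A)$ is bounded. By properness $A$ is bounded in $\crse{G/K}$. Hence $x$ is close to the constant family $e$ there, that is, $[x]\in K\sh$. Thus $K\sh=\ker(f\sh)$.

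$(2)\Rightarrow(3)$: The subgroup $K\sh=\ker(f\sh)$ is normal, and $G\sh/K\sh\to f\sh(G\sh)=f(G)\sh$ is an isomorphism of set-groups.

$(3)\Rightarrow(1)$: Let $A$ be the preimage of a bounded set. Any two families in $A$ have close images. As $\bar f\sh$ is injective, they are close in $\crse{G/K}$. So $A$ is bounded there, by Lemma~\ref{lem:spaces}(1).
\end{proof}

\begin{thm}[Second Isomorphism Theorem]\label{thm:second}
Let $\crse H,\crse N\leq\crse G$, and suppose that $\crse H$ normalizes $\crse N$. Then $\crse{H\ast N}\leq\crse G$ and $\crse N\trianglelefteq\crse{H\ast N}$. If $\crse{H\cap N}$ exists, it is a coarsely normal coarse subgroup of $\crse H$, and the inclusion of $\crse H$ in $\crse{H\ast N}$ induces a canonical isomorphism
\[
 \crse{H/(H\cap N)}\cong\crse{(H\ast N)/N}.
\]
\end{thm}
\begin{proof}
Since $H\sh$ normalizes $N\sh$, the set $(H\ast N)\sh=H\sh N\sh$ is a subgroup of $G\sh$ that contains $H\sh$ and has $N\sh$ as a normal subgroup. This is the first statement.

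If $M$ represents $\crse{H\cap N}$, then $M\sh=H\sh\cap N\sh$ is a normal subgroup of $H\sh$. By Remark~\ref{rmk:reps}, we may assume that $M\subseteq H$ and represent $\crse{H\ast N}$ by a set $P$ containing $H$ and $N$. On families, the inclusion $H\hookrightarrow P$ induces the classical isomorphism
\[
 H\sh/(H\sh\cap N\sh)\longrightarrow H\sh N\sh/N\sh .
\]
It is therefore controlled from $\crse{H/M}$ to $\crse{P/N}$, and an isomorphism of coarse groups.
\end{proof}

The inverse isomorphism sends $h\ast n$ to $h$ up to closeness, so it is the one constructed in \cite{LV}.

\begin{thm}[Third Isomorphism Theorem]\label{thm:third}
Let $\crse N\trianglelefteq\crse G$. Taking coarse images under $\crse G\to\crse{G/N}$ is a bijection $\crse K\mapsto\crse{K/N}$ from the coarse subgroups of $\crse G$ containing $\crse N$ to the coarse subgroups of $\crse{G/N}$. Moreover, $\crse K$ is coarsely normal if and only if $\crse{K/N}$ is, and then the identity of $G$ is an isomorphism $\crse{(G/N)/(K/N)}\cong\crse{G/K}$.
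\end{thm}
\begin{proof}
Let $\pi\colon G\sh\to G\sh/N\sh$ be the quotient map. The coarse subgroups of $\crse G$ containing $\crse N$ correspond to the subgroups of the form $A\sh$ containing $N\sh$. Those of $\crse{G/N}$ correspond to the subgroups of the form $\pi(A\sh)$. Since
\[
 \pi^{-1}(\pi(A\sh))=A\sh N\sh=(A\ast N)\sh,
\]
the classical correspondence of subgroups, which respects normality, restricts to a bijection between these two collections. By Proposition~\ref{prop:cosets}, the structure that $K\supseteq N$ inherits from $\crse{G/N}$ is that of the coset space $\crse{K/N}$, which justifies the notation.

Finally, $\crse{(G/N)/(K/N)}$ and $\crse{G/K}$ have the same underlying set and operations. Families $x,y$ are close in the former when $\pi([x]^{-1}[y])\in\pi(K\sh)$, and in the latter when $[x]^{-1}[y]\in K\sh$. These conditions agree because $N\sh\subseteq K\sh$, so the two coarse structures are equal.
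\end{proof}

\section{Coarse Groups as Coarse Subgroups}\label{sec:embedding}

A \emph{coarsified set-group} is a set-group with a coarse structure that makes it a coarse group. Coarse structures are in particular fragmentary coarse structures, so the next result contains the embedding theorem of \cite[Section 13.5]{LV}. We are not aware of an earlier proof. Coarse structures on free groups over coarse spaces were studied by Protasov and Protasova \cite{PP}, and the free group on the points of a coarse group appears in \cite[Section 11.1]{LV}.

\begin{thm}\label{thm:embedding}
Let $\crse G=(G,\CE)$ be a coarse group and let $F$ be the free group with basis $\{t(g)\mid g\in G\}$. There is a coarsification $\crse F$ of $F$ such that $t$ is an isomorphism from $\crse G$ to a coarse subgroup of $\crse F$.
\end{thm}
\begin{proof}
For $E\in\CE$, an \emph{$E$-relator} is a word $t(a)t(b)t(c)^{-1}$ with $(a\ast b,c)\in E$. Let $U(E,n)\subseteq F$ be the set of products of at most $n$ conjugates of $E$-relators and their inverses. These sets contain $1$, are invariant under inversion and conjugation, and satisfy
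\[
 U(E,n)\,U(E',n')\subseteq U(E\cup E',n+n').
\]
So the relations $D$ for which $\{u^{-1}v\mid(u,v)\in D\}$ lies in some $U(E,n)$ form a coarse structure on $F$. The families with values in some $U(E,n)$ form a normal subgroup of $F^I$, with quotient $F\sh$. Hence $\crse F$ is a coarse group by Lemma~\ref{lem:groups}.

By construction, if families in $G$ satisfy $[a][b]=[c]$, then $[t\circ a][t\circ b]=[t\circ c]$. Taking $b$ constantly equal to $e$ and $c=a$ gives $[t\circ b]=1$. With this $b$, it follows that $[a]=[c]$ implies $[t\circ a]=[t\circ c]$. Thus $t\sh$ is a well-defined homomorphism. By Lemma~\ref{lem:groups}(1), it remains to show that it is injective.

Let $t\sh[x]=1$, so that $t\circ x$ takes values in some $U(E,n)$, where we may assume that $E$ contains the diagonal. For each $i\in I$, choose $n$ $E$-relators whose normal closure contains $t(x_i)$. These choices define families $a^j,b^j,c^j$ for $1\leq j\leq n$ with $[a^j][b^j]=[c^j]$. Partition $I$ according to which pairs among the $3n+1$ families $x,a^j,b^j,c^j$ take equal values. This partition is finite, so it suffices to show that $x\approx e$ on each part $J$.

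The closeness classes of functions $J\to G$ form a set-group $\Gamma$, a quotient of $G\sh$. Fix $i\in J$. Define a homomorphism $\phi\colon F\to\Gamma$ by sending $t(z_i)$ to the class of $z|_J$ for each of our $3n+1$ families $z$, and all other generators to $1$. This is consistent, because two of these families that agree at $i$ agree on all of $J$. The homomorphism $\phi$ kills the $n$ relators $t(a^j_i)t(b^j_i)t(c^j_i)^{-1}$, hence it kills $t(x_i)$. This means that $x|_J\approx e$.
\end{proof}

\end{document}
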